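# Peeling without a Plane: Subexponential-Time Algorithms for Counting the Graphs of a Minor-Closed Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of graphs is minor-closed if it is closed under deletions and edge contractions. For every such class other than the class of all graphs, we compute the exact number of its labelled $n$-vertex members in time $n^{O(\sqrt n)}$, and of its unlabelled members in time $n^{O(n^{5/6})}$. To our knowledge, the best previous general method was exhaustive generation in time $2^{O(n)}$. The main tool is the canonical layer separator that Marx and Miltzow introduced for counting plane triangulations, which we extend to graphs that have no embedding. Within the same time bounds we sample exactly uniformly and count graphs with a prescribed degree sequence.

## 1 Introduction

A class of graphs is *minor-closed* if it is closed under deleting vertices, deleting edges and contracting edges. It is *proper* if it omits some graph. For such a class $\mathcal G$, let $\ell_n$ be the number of its graphs on the vertex set $\{1,\dots,n\}$, and let $u_n$ be the number of isomorphism classes among them. These numbers, and the random graphs they describe, have been studied intensively [4, 5, 7, 8, 11, 12, 18].

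For planar graphs, $\ell_n$ can be computed in polynomial time [5]. Exact methods also exist for classes assembled from planar pieces [11] and for bounded treewidth [20]. Beyond such cases, for instance for $K_6$-minor-free or linklessly embeddable graphs, we know of no earlier method better than generating all isomorphism classes in time $2^{O(n)}$. We give a subexponential algorithm for every class.

**Theorem 1 (Labelled Algorithm).** *For every proper minor-closed class there is a deterministic algorithm that, given $n$, computes $\ell_n$ in time $n^{O(\sqrt n)}$.*

There is a natural reason to hope for a square root. Graphs in $\mathcal G$ have balanced separators of size $O(\sqrt n)$ [1]. As far as membership in $\mathcal G$ is concerned, one side of such a separator can behave in only $n^{O(\sqrt n)}$ ways [3]. So one may try to assemble all graphs from their halves by dynamic programming.

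This counts each graph once for each of its separators, and the number of separators varies from graph to graph. Marx and Miltzow [17] overcame the same obstacle for triangulations of a point set. They cut each triangulation at its first small layer, and they make the subproblems verify that no earlier layer was small. When there are few layers, they cut along canonical paths to the outer face. In our setting this second step is unavailable: a graph with a dominating vertex has at most three breadth-first layers, and without an embedding a path need not separate anything. We show that layers alone suffice, if they are taken a constant number of times in changing metrics.

### 1.1 Preliminaries

Graphs are finite and simple, $[m]=\{1,\dots,m\}$, and $n\ge2$. We fix a proper minor-closed class $\mathcal G$. All constants may depend on it.

By Mader [16], there is an integer $\delta\ge1$ such that every nonempty graph in $\mathcal G$ has a vertex of degree at most $\delta$. We put $h=\delta+2$, so no graph in $\mathcal G$ has a $K_h$ minor. By Robertson and Seymour [19], $\mathcal G$ is defined by finitely many forbidden minors, and membership can be tested in polynomial time.

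**Theorem 2 (Alon, Seymour and Thomas [1]).** *Every $K_h$-minor-free graph with $m$ vertices and nonnegative vertex weights has a set of at most $h^{3/2}\sqrt m$ vertices whose removal leaves components of at most half the total weight.*

Suppose that $F$ and $G$ both contain $\Gamma$ as an induced subgraph. Then $F\oplus_\Gamma G$ is their union, taken after making them disjoint outside $\Gamma$. We omit the subscript when it is clear. Two such graphs $G,G'$ are *equivalent over $\Gamma$* if
$$F\oplus G\in\mathcal G\iff F\oplus G'\in\mathcal G$$
for every graph $F$ that contains $\Gamma$ as an induced subgraph.

**Theorem 3 (Baste, Sau and Thilikos [3]).** *Every $G\in\mathcal G$ with an induced subgraph $\Gamma$ is equivalent over $\Gamma$ to a graph $R\in\mathcal G$ with $O(|V(\Gamma)|+1)$ vertices.*

In [3], two boundaried graphs are $k$-equivalent if they agree on the boundary and, under every gluing, contain the same minors with at most $k$ vertices and edges. It is proved there that a smallest member of an equivalence class, if it is $K_q$-minor-free and has $t\ge1$ boundary vertices, has at most $f(q,k)\,t$ vertices. To obtain Theorem 3, choose $k$ larger than the sizes of the forbidden minors. Gluing with $\Gamma$ itself shows that the smallest member lies in $\mathcal G$, so it is $K_h$-minor-free. For $t=0$ there are only finitely many equivalence classes.

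### 1.2 Results

The method also handles graphs together with an automorphism. This gives the unlabelled count, with a larger exponent.

**Theorem 4 (Unlabelled Algorithm).** *For every proper minor-closed class, $u_n$ can be computed deterministically in time $n^{O(n^{5/6})}$.*

Both algorithms can be traced backwards to produce random graphs, and both can keep track of further statistics.

**Theorem 5 (Uniform Sampling).** *If $\ell_n>0$, an exactly uniform labelled $n$-vertex member of $\mathcal G$ can be sampled in expected time $n^{O(\sqrt n)}$, and an exactly uniform isomorphism class in expected time $n^{O(n^{5/6})}$.*

**Theorem 6 (Prescribed Degrees).** *Theorems 1, 4 and 5 also hold for the members of $\mathcal G$ with a given number of edges, or with a given multiset of degrees.*

### 1.3 The Key Ideas

From [17] we take the following scheme. The separator is defined in terms of the object being counted. It is the *first* small layer among about $\sqrt n$ candidates. The choice is enforced by guessing the sizes of the candidates. These sizes add up over the parts of a decomposition, so a dynamic program can check them at a cost of $n^{O(\sqrt n)}$.

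One layer need not split our graph. Following Klein, Plotkin and Rao [13], we peel the largest remaining component several more times. If it stays large, its vertices are close to each other. Following Bonnet, Korhonen, Le, Li and Masařík [6], we then lengthen the vertices that many short paths use and start again. A constant number of failures would produce a $K_h$ minor.

Each vertex receives only $O(\log n)$ bits during this process. We arrange that these bits are the *unique* solution of additive equations, once a constant number of roots has been chosen. The dynamic program can then build a graph and the run of the process on it simultaneously. Each choice of roots is weighted by its probability, so every graph contributes exactly one.

For unlabelled graphs we use Burnside's lemma and run the process on the quotient by an automorphism. A separator with $\sqrt n$ orbits may contain linearly many vertices, and then Theorem 3 gives no useful bound. We show that a small cut separates such a boundary from all short orbits. The long orbits are few enough to be described explicitly.

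### 1.4 Related Work

| year | contribution | idea | cite |
|---|---|---|---|
| 1996 | the random planar graph | Markov chain | [8] |
| 2006 | $\ell_n\le c^n n!$ for every class | contraction | [18] |
| 2007 | planar graphs in polynomial time | 3-connected components | [5] |
| 2008–09 | $K_{3,3}$-minor-free and planar asymptotics | generating functions | [11, 12] |
| 2011 | asymptotics for fixed genus | comparison with maps | [4, 7] |
| 2016 | triangulations in time $n^{O(\sqrt n)}$ | canonical layers and paths | [17] |
| 2026 | exact counts for bounded treewidth | farthest minimum separators | [20] |

In 1996, Alain Denise, Marcio Vasconcellos and Dominic Welsh [8] began the study of uniformly random planar graphs. In 2007, Manuel Bodirsky, Clemens Gröpl and Mihyun Kang [5] published a polynomial-time algorithm to count and sample them. Like the generating function approach of [11, 12], it rests on the unique embedding of 3-connected planar graphs. On other surfaces embeddings are not unique, and the results of [4, 7] are asymptotic.

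In 2006, Serguei Norine, Paul Seymour, Robin Thomas and Paul Wollan [18] proved that $\ell_n\le c^nn!$ for every proper minor-closed class. The bound $u_n\le c^n$ also holds (see [2]), which is why exhaustive generation takes time $2^{O(n)}$.

In 2026, Kuncheng Zou, Yuanhong Wang, Yi Chang, Yuyi Wang and Ondřej Kuželka [20] gave exact counting and sampling algorithms for labelled graphs of bounded treewidth with monadic second-order properties. This is the closest work on our problem, and it also uses canonical separators. Among minor-closed classes it covers those that exclude a planar graph. Also in 2026, subexponential algorithms were reported for counting solutions of bounded-width formulas; see the account in [10]. They save a polylogarithmic factor in the exponent, and we do not use them.

Our separator procedure is a variant of the one in [6], which was designed to run in linear time on a given graph. Lemma 15 is the argument of [13]. The random subdivided clique in Lemma 16 follows [6, 14]. We include both proofs because we need this particular variant. Checking distances by local conditions is familiar from proof labelling schemes [15], and sampling through Burnside's lemma is due to Dixon and Wilf [9].

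## 2 Periodic Graphs

This section states one weighted counting problem and derives Theorems 1 and 4 from it. Throughout, $\Pi$ is either $\{1\}$ or $[n]$.

**Definition 7 (Periodic Graph).** A *periodic graph* $G$ has the following parts.

- **nodes:** A finite set, in which each node $v$ has a *period* $p(v)\in\Pi$.
- **vertices:** The pairs $(v,a)$ with $a\in\mathbb Z/p(v)\mathbb Z$. The period of a vertex is that of its node.
- **edges:** A graph on the vertices for which the shift $\sigma\colon(v,a)\mapsto(v,a+1)$ is an automorphism.

The *quotient* $Q(G)$ is the graph on the nodes in which two distinct nodes are adjacent if some of their vertices are.

We want to compute
$$Z=\sum_{m=1}^n\frac1{m!}\sum_G\ \prod_{v\in[m]}\frac1{p(v)},$$
where $G$ ranges over the periodic graphs in $\mathcal G$ with node set $[m]$ and exactly $n$ vertices.

**Definition 8 (Test Family).** An *extension* of a periodic graph $\Gamma$ is a periodic graph with at most $n$ vertices that contains the nodes of $\Gamma$, with the same periods, and induces $\Gamma$ on their vertices. A *test family* for $\Gamma$ is a set $\mathcal T$ of ordinary graphs, each containing $\Gamma$ as an induced subgraph, such that every extension in $\mathcal G$ is equivalent over $\Gamma$ to a member of $\mathcal T$.

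**Theorem 9 (Periodic Algorithm).** *There is a constant $\beta$ with the following property. Suppose that a test family can be listed in time $\tau$ for every periodic $\Gamma\in\mathcal G$ with at most $\beta\sqrt n$ nodes and at most $n$ vertices. Then $Z$ can be computed in time $n^{O(\sqrt n)}\tau^{O(1)}$.*

**Theorem 10 (Small Test Families).** *In Theorem 9 one can take $\tau=n^{O(\sqrt n)}$ if $\Pi=\{1\}$, and $\tau=n^{O(n^{5/6})}$ if $\Pi=[n]$.*

*Proof of Theorems 1 and 4 by Theorems 9 and 10.* Fix an $n$-vertex graph $J\in\mathcal G$, and consider the contribution to $Z$ of the graphs isomorphic to $J$. If $\Pi=\{1\}$, it is $1/|\mathrm{Aut}(J)|$. Hence $Z=\ell_n/n!$.

Let $\Pi=[n]$. The cycle type with $a_j$ cycles of length $j$ arises from $m!/\prod_j a_j!$ sequences of periods, where $m=\sum_j a_j$. So the contribution is
$$\sum_{(a_j)}\frac{\mathrm{fix}(a)}{\prod_j j^{a_j}a_j!},$$
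where $\mathrm{fix}(a)$ is the number of labelled copies of $J$ preserved by one permutation of that type. This is the average number of copies preserved by a permutation of $[n]$. The copies form one orbit, so the average is $1$ by Burnside's lemma. Hence $Z=u_n$. ∎

We will use two facts about quotients.

**Lemma 11 (Quotients).** *Let $G\in\mathcal G$ be a periodic graph with $b$ nodes. Then its edges form at most $\delta b$ orbits under $\sigma$, and $Q(G)$ has no $K_h$ minor.*

*Proof.* Take a vertex of degree at most $\delta$. Every edge orbit that meets its node contains an edge at this vertex. Deleting the node and using induction gives the first claim.

Let $B_1,\dots,B_t$ be the branch sets of a $K_t$ minor of $Q(G)$. If two nodes are adjacent, every vertex of one has a neighbour in the other. Thus every component of the preimage of $B_i$ meets all nodes of $B_i$, and it is adjacent to the preimage of every other $B_j$. Contracting all these components gives a minor of $G$ of minimum degree at least $t-1$. So $t\le\delta+1<h$. ∎

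In particular, the periodic graphs in $\mathcal G$ with $b\le n$ given nodes and at most $n$ vertices can be listed in time $n^{O(b+1)}$: choose the periods and one edge from each orbit.

## 3 Canonical Separators

In this section $Q$ is an ordinary graph with $m\le n$ vertices. Later it will be a part of a quotient.

**Definition 12 (Annotation System).** An *annotation system* $\mathcal A$ consists of a finite set $\Lambda$ of labels, some of which are *marked*, maps
$$\varphi\colon\Lambda^2\to\mathbb Z^k,\qquad \psi\colon\Lambda\to\mathbb Z^k,\qquad \chi\colon\Lambda\to\mathbb Z^{k'},$$
and a vector $\mathbf c\in\mathbb Z^{k'}$. An annotation $\lambda\colon V(Q)\to\Lambda$ is *valid* if it satisfies the following.

- **local equations:** $\sum_{u\in N(v)}\varphi(\lambda(v),\lambda(u))=\psi(\lambda(v))$ for every vertex $v$.
- **global equation:** $\sum_v\chi(\lambda(v))=\mathbf c$.

We write $S(\lambda)$ for the set of vertices with a marked label.

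**Theorem 13 (Canonical Separators).** *There are constants $\theta<1$ and $c$ such that, for $1\le m\le n$, a family $\mathfrak A_m$ of annotation systems with the following properties can be constructed in time $n^{O(\sqrt m)}$. Each $\mathcal A\in\mathfrak A_m$ has $n^{O(1)}$ labels, entries of absolute value $n^{O(1)}$, and dimensions $k=O(1)$ and $k'=O(\sqrt m)$. It has a weight $\omega(\mathcal A)$, the reciprocal of a product of $O(1)$ integers from $[m]$.*

*Call $(\mathcal A,\lambda)$ a* certificate *of an $m$-vertex graph $Q$ if $\mathcal A\in\mathfrak A_m$, the annotation $\lambda$ is valid, and every component of $Q-S(\lambda)$ has at most $\theta m$ vertices.*

1. *If $(\mathcal A,\lambda)$ is a certificate of $Q$, then $Q$ is connected and $1\le|S(\lambda)|\le c\sqrt m$.*
2. *If $Q$ is connected and has no $K_h$ minor, then the weights of its certificates sum to $1$.*

The certificates will be the runs of a randomized procedure. We set $\Delta=\lceil\sqrt m\,\rceil$ and
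$$T=3\tbinom h2,\quad \theta=1-\tfrac1{4T},\quad c_0=h(12h+13),\quad K=8T^2c_0,\quad c_1=1+T(1+Kc_0).$$
A component is *heavy* if it has more than $\theta m$ vertices. A subgraph of $Q$ has at most one heavy component.

**Definition 14 (Layers and Loads).** Consider a connected graph with positive integer vertex weights $w$ and a root $r$. The *length* of a path is the total weight of its vertices, including both ends. Let $d(v)$ be the least length of a path from $r$ to $v$.

- **layers:** The *interval* of $v$ is $I(v)=\{d(v)-w(v)+1,\dots,d(v)\}$. For $0\le a<\Delta$, the *layer* $X_a$ consists of the vertices whose interval contains an integer congruent to $a$ modulo $\Delta$.
- **parents:** A neighbour $u$ of $v$ is a *parent* of $v$ if $d(u)+w(v)=d(v)$. Let $\operatorname{par}(v)$ be the number of parents of $v$.
- **load:** For a vertex set $C$, define $f$ in order of decreasing distance by
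$$f(v)=K\Delta m\cdot[v\in C]+\sum_{u:\ v\text{ is a parent of }u}\big\lfloor f(u)/\operatorname{par}(u)\big\rfloor .\tag{1}$$

**Algorithm 1.** Peel$(Q)$, for a connected graph $Q$.

1. Set $w(v)=1$ for all $v$.
2. Repeat the following *round* $T$ times.
   1. Set $S=\emptyset$.
   2. For $i=0,\dots,h+1$:
      - If $Q-S$ has no heavy component, return $S$.
      - Let $Q_i$ be the heavy component. Choose a root $r_i\in V(Q_i)$ uniformly at random, and compute the distances $d_i$ from $r_i$ in $Q_i$.
      - If $i\le h$, add to $S$ the first layer $X_a$ of $Q_i$ with $|X_a|\le c_1\Delta$.
   3. In the whole graph $Q$, with root $r_{h+1}$, compute the load $f$ of $C=V(Q_{h+1})$.
   4. Increase each $w(v)$ by $\lceil f(v)/m^2\rceil$.

**Lemma 15 (Small Diameter).** *Suppose that $Q$ has no $K_h$ minor and that a round reaches step 2.3. Then any two vertices of $Q_{h+1}$ are joined in $Q$ by a path of length less than $c_0\Delta$.*

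*Proof.* Let $0\le i\le h$ and write $I_i$ for the intervals in $Q_i$. The intervals of adjacent vertices overlap or are consecutive, and $Q_{i+1}$ is a component of $Q_i$ minus a layer $X_a$. So there is an integer $s_i\equiv a\pmod\Delta$ with
$$I_i(v)\subseteq(s_i,s_i+\Delta)\qquad\text{for all }v\in V(Q_{i+1}).$$
In particular, all weights in $Q_1$ are less than $\Delta$.

Along a shortest path in $Q_i$ from a vertex of $Q_{i+1}$ to $r_i$, the intervals are consecutive and decreasing. The vertices whose intervals lie above $s_i$ avoid $X_a$ and hence belong to $Q_{i+1}$. The others do not. Thus:

$(*)$ *Such a path meets $Q_{i+1}$ in an initial segment of length less than $\Delta$.*

Let $\operatorname{dist}$ denote least path length in $Q_1$. Suppose that $\operatorname{dist}(u,v)\ge c_0\Delta$ for some $u,v\in V(Q_{h+1})$. On a $u$–$v$ path in $Q_{h+1}$, let $a_j$ be the first vertex with $\operatorname{dist}(u,a_j)\ge j(12h+13)\Delta$, for $j\in[h]$. Each step increases this distance by less than $\Delta$. So the $a_j$ are pairwise at distance more than $(12h+12)\Delta$.

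We construct a $K_{h,h}$ minor. Put $e_j^{h+1}=a_j$. For $i=h,\dots,1$ and each $j$, take a shortest path in $Q_i$ from $e_j^{i+1}$ to $r_i$, and define:

- $e_j^i$, the vertex of the path whose interval contains $s_i-2\Delta$;
- the *leg* $L_j^i$, the initial segment that ends at the vertex whose interval contains $s_i-4\Delta$;
- the *hub* $A_i$, the union of the remainders of these $h$ paths.

We check that this is possible. Every leg has length less than $6\Delta$, so inductively $\operatorname{dist}(a_j,e_j^{i+1})\le6h\Delta$. Therefore
$$12\Delta<\operatorname{dist}(e_1^{i+1},e_2^{i+1})<2(s_i+\Delta),$$
which gives $s_i>5\Delta$. Hence the required vertices exist and $r_i$ lies in no leg $L_j^i$. So $A_i$ is connected and adjacent to each $L_j^i$.

The set $Y_j=\bigcup_i L_j^i$ is connected, contains $a_j$, and has weight less than $6h\Delta$. Hence $Y_1,\dots,Y_h$ are pairwise disjoint. The vertices of $A_i$ satisfy $d_i<s_i-4\Delta$. So $A_i$ avoids the legs $L_j^i$. It also avoids $Q_{i+1}$, which contains all hubs and legs of larger index.

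It remains to consider a leg $L_j^{k-1}$ with $2\le k\le i$. Suppose it contains a vertex $x\in A_i$. Then $x\in V(Q_k)$. By $(*)$, a path of length less than $\Delta$ joins $x$ to $e_j^k$ in $Q_k$. Since $s_k-2\Delta\le d_k(e_j^k)<s_k-\Delta$, we get
$$s_k-3\Delta<d_k(x)<s_k.$$
Thus $x$ lies neither in $A_k$ nor in $Q_{k+1}$. This contradicts $x\in A_i$.

The sets $A_i$ and $Y_j$ form a $K_{h,h}$ minor. Contracting a perfect matching gives a $K_h$ minor, a contradiction. ∎

**Lemma 16 (Termination).** *Let $Q$ be connected with no $K_h$ minor. For every choice of roots, the total weight stays at most $c_1\Delta^2$, the required layers exist, and* Peel *returns a set within its $T$ rounds.*

*Proof.* Consider a completed round $t$, with initial weights $w_t$, final set $C_t$ and load $f_t$. From a vertex $z$, walk to the root of step 2.3 by repeatedly choosing a uniformly random parent. This gives a shortest path $P_t(z)$. For a uniformly random $z\in V(Q)$, let
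$$\pi_t(v)=\Pr[z\in C_t\text{ and }v\in P_t(z)].$$
By Lemma 15,
$$\sum_v w_t(v)\pi_t(v)\le c_0\Delta.\tag{2}$$

The function $K\Delta m^2\pi_t$ satisfies (1) without the floors. The floors lose less than $m$ at each vertex, and each loss is passed on along a random path, which visits $v$ at most once. Hence
$$K\Delta\,\pi_t(v)-1\le f_t(v)/m^2\le K\Delta\,\pi_t(v).\tag{3}$$

By (2), (3) and $w_t\ge1$, the round increases the total weight by at most $m+Kc_0\Delta^2$. So the total weight never exceeds $c_1\Delta^2$. A vertex $v$ lies in at most $w(v)$ of the $\Delta$ layers, so some layer has size at most $c_1\Delta$.

Suppose that all $T$ rounds are completed. For $s<t$, (3) gives $w_t\ge1+f_s/m^2\ge K\Delta\,\pi_s$. With (2) we obtain
$$\sum_v\pi_s(v)\pi_t(v)\le c_0/K=1/(8T^2).\tag{4}$$

Let $H$ be $K_h$ with every edge subdivided twice, and identify its $T$ edges with the rounds. Choose independent uniform vertices $z_x\in V(Q)$ for $x\in V(H)$. For each edge $t=xy$, let $W_t=P_t(z_x)\cup P_t(z_y)$, using independent walks. This set is connected.

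There are $2T$ pairs consisting of an edge $t$ and an end $x$ of it. The probability that $z_x\notin C_t$ for one of them is less than $2T(1-\theta)=1/2$. For two such pairs whose edges share no end, the two walks are independent. By (4), the probability that both start in their sets $C$ and that they meet is at most $1/(8T^2)$. These events have total probability less than $1/4$. So there is an outcome in which $W_s\cap W_t=\emptyset$ whenever $s$ and $t$ share no end.

For each original vertex $x$ of $K_h$, let $B_x$ be the union of the $W_t$ over the edges $t$ at $x$. These sets are connected and pairwise disjoint. The set of the middle edge between $x$ and $y$ meets $B_x$ and $B_y$. It avoids all other sets $B_z$ and the sets of all other middle edges. This gives a $K_h$ minor, a contradiction. ∎

We can now turn runs into certificates.

*Proof of Theorem 13.* A *record* specifies the following.

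- A moment at which Peel may return, that is, a round and an index $i\in[h+1]$.
- For every root chosen before that moment, the size of its component. Each size exceeds $\theta m$, and the first equals $m$.
- For every layer chosen before that moment, the sizes of all $\Delta$ candidates. At least one of them is at most $c_1\Delta$.

All sizes are at most $m$, so there are $n^{O(\sqrt m)}$ records. The last item corresponds to the layer-constraint vector of [17], and it determines which layers are chosen. We define one system $\mathcal A$ for each record. Its weight is the product of the reciprocals of the recorded component sizes.

*Labels.* For every distance computation before the recorded moment, including those of step 2.3, the label of $v$ contains a root flag, a distance in $[c_1\Delta^2]\cup\{\infty\}$, and a number of parents between $0$ and $m$. Step 2.3 reuses the flag of $r_{h+1}$. For every completed round, the label also contains a load between $0$ and $K\Delta m^2$. These are $O(1)$ entries.

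The label and the record determine the weight of $v$ in each round, and whether $v$ belongs to each layer and each set $S$. Vertices at distance $\infty$ lie in no layer. In a computation of step 2.2 we call $v$ *deleted* if it lies in the current set $S$. We allow only labels that satisfy, in every computation, the following conditions.

- A root is not deleted and has distance equal to its weight.
- A deleted vertex has distance $\infty$.
- A vertex of finite distance that is not a root has a positive number of parents.

A label is marked if it places $v$ in the final set $S$.

*Equations.* For each computation, the local equations at $v$ say the following.

- If $v$ is not deleted, the number of neighbours $u$ with $d(u)+w(v)<d(v)$ is zero.
- The number of neighbours $u$ with $d(u)+w(v)=d(v)<\infty$ is the stated number of parents.
- In step 2.3, the load satisfies (1).

The global equation says that each root flag occurs once, that the number of vertices at finite distance is the recorded component size, and that every candidate layer has its recorded size. All these conditions have the form required by Definition 12, with $k=O(1)$ and $k'=O(\sqrt m)$.

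*Correctness.* Let $\lambda$ be valid. We show by induction along the procedure that its entries are those of the run with the flagged roots. The first local equation, applied along a shortest path, shows that a stated distance is at most the true one. Following parents from a vertex of finite stated distance leads to the root along a path of that length. So the distances are correct.

The global equation now shows that the root lies in a heavy component, so the run has not yet returned. For the first root it shows that $Q$ is connected. It also shows that the recorded layer sizes are correct, so the chosen layer is the first small one. The parent numbers are then forced, and the loads are forced by (1).

Thus a valid annotation describes a run up to the recorded moment. It is a certificate exactly if the run returns at that moment. In that case $S(\lambda)$ is nonempty and has at most $(h+1)c_1\Delta$ vertices. This proves the first claim.

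If $Q$ is connected and has no $K_h$ minor, then by Lemma 16 and (3) every run returns and its values lie in the allowed ranges. So runs and certificates are in bijection. The probability of a run is the weight of its system, which proves the second claim. ∎

## 4 Small Test Families

For $\Pi=\{1\}$, Theorem 10 follows directly from Theorem 3. For $\Pi=[n]$ we first cut the boundary off from the short orbits.

**Lemma 17 (Short Periods).** *Let $G\in\mathcal G$ be a periodic graph with at most $n$ vertices, let $D$ be the set of vertices of some $b$ nodes, and let $q\ge1$. There is a set $Y$ of $O(\sqrt{nbq})$ vertices that meets every path from $D$ to a vertex of period at most $q$.*

*Proof.* Give each vertex $u\in D$ the weight $1/p(u)$, and all other vertices the weight $0$. The total weight is $b$. Put $\eta=1/(2q)$, and apply Theorem 2 repeatedly to components of weight more than $\eta$. Let $S$ be the set of all removed vertices.

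For $j\ge0$, the components that are split and have weight in $(2^j\eta,2^{j+1}\eta]$ are pairwise disjoint. There are at most $b/(2^j\eta)$ of them. By the Cauchy–Schwarz inequality, they contribute $O(\sqrt{nb/(2^j\eta)})$ vertices to $S$. Hence $|S|=O(\sqrt{nbq})$. Every component of $G-S$ contains at most $p(u)/(2q)$ vertices of the node of any $u\in D$.

Let $P$ be a path from $u\in D$ to a vertex $z$ with $p(z)\le q$. Choose $j$ uniformly modulo the order of $\sigma$, and condition on the vertex $\sigma^jz$. Then $\sigma^ju$ is uniform on a set of
$$p(u)/\gcd(p(u),p(z))\ge p(u)/q$$
vertices of its node. If $\sigma^jP$ avoids $S$, then $\sigma^ju$ lies in the component of $G-S$ that contains $\sigma^jz$. This has probability at most $1/2$.

Now take $M$ disjoint paths of this kind. Their images under $\sigma^j$ are disjoint, and on average at least $M/2$ of them meet $S$. So $M\le2|S|$, and Menger's theorem gives $Y$. ∎

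*Proof of Theorem 10.* Let $\Pi=\{1\}$. By Theorem 3, it suffices to list all graphs with $O(\sqrt n)$ vertices and edges that contain $\Gamma$ as an induced subgraph. There are $n^{O(\sqrt n)}$ of them.

Let $\Pi=[n]$, and let $G\in\mathcal G$ be an extension of $\Gamma$. Apply Lemma 17 with $D=V(\Gamma)$ and $q=n^{1/6}$. This gives $|Y|=O(n^{5/6})$. Let $W$ be the set of vertices reachable from $D\setminus Y$ in $G-Y$. All of them have period more than $q$, and
$$G=G[W\cup Y]\oplus_{G[Y]}(G-W).$$

By Theorem 3, $G-W$ is equivalent over $G[Y]$ to a graph $R$ with $O(n^{5/6})$ vertices and edges. Put $G'=G[W\cup Y]\oplus_{G[Y]}R$. We have $D\subseteq W\cup Y$, and gluing a graph along $\Gamma$ adds no edge inside $Y$. Therefore $G'$ is equivalent to $G$ over $\Gamma$.

Let $G_0$ be the periodic subgraph of $G$ induced by the nodes of $\Gamma$, the nodes that meet $Y$, and the nodes of period more than $q$. It has at most
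$$\beta\sqrt n+|Y|+n/q=O(n^{5/6})$$
nodes. It contains $W\cup Y$, so $W$ can be recovered from $G_0$ and $Y$. Thus the triple $(G_0,Y,R)$ determines $G'$. By Lemma 11, all triples within these size bounds can be listed in time $n^{O(n^{5/6})}$. The resulting graphs form a test family. ∎

## 5 General Frame Subproblems

We now prove Theorem 9. We define the subproblems, give two recursions between them, and then show how to keep the tables small.

**Definition 18 (Hierarchy).** A *hierarchy* of a graph consists, for every component $C$, of a certificate $(\mathcal A,\lambda)$ of $C$ and a hierarchy of $C-S(\lambda)$. Its weight is the product of the weights of all its certificates. The empty graph has one hierarchy, of weight $1$.

By Theorem 13 and induction, the hierarchies of a $K_h$-minor-free graph have total weight $1$. A subproblem describes the separators along one branch of a hierarchy.

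**Definition 19 (Frame).** A *frame* $\Phi$ of depth $i\ge0$ has the following parts.

- **systems:** Annotation systems $\mathcal A_j\in\mathfrak A_{m_j}$ for $j\in[i]$, where $1\le m_1\le n$ and $1\le m_{j+1}\le\theta m_j$.
- **separators:** Node sets $S_j=\{j\}\times[s_j]$ with $1\le s_j\le c\sqrt{m_j}$. Their union is $B$.
- **boundary graph:** A periodic graph $\Gamma\in\mathcal G$ with node set $B$ and at most $n$ vertices.
- **boundary labels:** For each $v\in S_j$, labels $\lambda_1(v),\dots,\lambda_j(v)$ from $\mathcal A_1,\dots,\mathcal A_j$, of which exactly the last is marked.

**Definition 20 (Filling).** A *filling* of $\Phi$ consists of an extension $G\in\mathcal G$ of $\Gamma$ with additional nodes $U=[m]$, unmarked labels $\lambda_1(u),\dots,\lambda_i(u)$ for every $u\in U$, and a hierarchy of $Q(G)[U]$. It must satisfy two conditions.

1. If $i\ge1$, every component of $Q(G)[U]$ has at most $\theta m_i$ nodes.
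2. For each $j\le i$, the local equations of $\mathcal A_j$ hold at every $u\in U$, in the subgraph of $Q(G)$ induced by $S_j\cup\dots\cup S_i\cup U$.

The filling is *connected* if $Q(G)[U]$ is nonempty and connected. Its *weight* is the weight of its hierarchy divided by $m!\prod_{u\in U}p(u)$. Its *tally* lists the numbers of nodes and vertices outside $\Gamma$ and, for every $j\le i$, the sums
$$\sum_{u\in U}\chi_j(\lambda_j(u))\qquad\text{and}\qquad\sum_{u\in U\cap N(v)}\varphi_j(\lambda_j(v),\lambda_j(u))\quad(v\in S_j\cup\dots\cup S_i).$$

We represent a filling by the symbol $[G,t]$, where $t$ is its tally and $G$ is taken up to renaming the nodes outside $B$. Let $\operatorname{All}(\Phi)$ be the formal sum of these symbols over all fillings, with their weights as coefficients. Let $\operatorname{Conn}(\Phi)$ be the corresponding sum over connected fillings. We multiply symbols by
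$$[G,t]\cdot[G',t']=[G\oplus_\Gamma G',\,t+t'],$$
where the result is $0$ if the glued graph has more than $n$ vertices or is not in $\mathcal G$. The unit is $[\Gamma,0]$.

**Lemma 21 (Split by Components).** $\displaystyle\operatorname{All}(\Phi)=\sum_{k=0}^n\operatorname{Conn}(\Phi)^k/k!$.

*Proof.* Take a filling in which $Q(G)[U]$ has $k$ components, and order them in one of $k!$ ways. Rename the nodes of each component in increasing order. Each component then gives a connected filling, because $\mathcal G$ is closed under induced subgraphs and the conditions at a node involve only its component and $B$. The tallies add up.

Conversely, take $k$ connected fillings with $m'_1,\dots,m'_k$ nodes whose product is nonzero. They arise from exactly $m!/\prod_j m'_j!$ ordered fillings, one for each distribution of the names in $[m]$, where $m=\sum_j m'_j$. This matches the factorials in the weights. ∎

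A frame $\Phi'$ of depth $i+1$ is a *child* of $\Phi$ if deleting its last level gives $\Phi$. Write $S=S_{i+1}$. A filling of $\Phi'$ is *closed* if the following hold.

- $|S\cup U|=m_{i+1}$.
- The global equation of $\mathcal A_{i+1}$ holds on $S\cup U$.
- The local equations of $\mathcal A_1,\dots,\mathcal A_{i+1}$ hold at every node of $S$.

These conditions depend only on $\Phi'$ and the tally. Define a linear map $\operatorname{close}_{\Phi'}$ that discards the symbols that are not closed and regards the remaining graphs as extensions of $\Gamma$, with additional nodes $S\cup U$. Their new tallies are also determined by $\Phi'$ and the old tallies.

**Lemma 22 (Split by Separators).**
$$\operatorname{Conn}(\Phi)=\sum_{\Phi'\text{ child of }\Phi}\frac{\omega(\mathcal A_{i+1})}{s_{i+1}!\,\prod_{v\in S_{i+1}}p(v)}\;\operatorname{close}_{\Phi'}\big(\operatorname{All}(\Phi')\big).$$

*Proof.* The hierarchy of a connected filling with $m$ nodes starts with one certificate $(\mathcal A,\lambda)$. Let $s=|S(\lambda)|$. Order $S(\lambda)$ in one of $s!$ ways and move it to the boundary, with $\mathcal A_{i+1}=\mathcal A$ and $\lambda_{i+1}=\lambda$. After renaming the other nodes in increasing order, we have a child $\Phi'$ and a closed filling of it.

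Conversely, consider a closed filling of a child. The annotation $\lambda_{i+1}$ is valid on $S\cup U$, and its marked set is $S$. By condition 1 of Definition 20 it is a certificate. So $S\cup U$ is connected by Theorem 13. The local equations of the earlier levels hold on $U$ by condition 2, and on $S$ because the filling is closed. We obtain a connected filling of $\Phi$ for each of the $m!/(m-s)!$ ways to name the nodes of $S$ within $[m]$.

The weights agree, since
$$\frac1{m!}\cdot\frac1{s!}\cdot\frac{m!}{(m-s)!}=\frac1{s!}\cdot\frac1{(m-s)!}.\qquad∎$$

These sums are too long to store, so we merge their terms. Call two extensions $G,G'$ of $\Gamma$ *similar* if they have equally many vertices and
$$F\oplus G\in\mathcal G\iff F\oplus G'\in\mathcal G$$
for every extension $F$ such that $F\oplus G$ has at most $n$ vertices. Given a test family $\mathcal T$, the *type* of $G$ is $\{J\in\mathcal T: J\oplus G\in\mathcal G\}$.

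**Lemma 23 (Merging).**

1. *The extensions in $\mathcal G$ have at most $|\mathcal T|$ types.*
2. *Extensions in $\mathcal G$ with the same type and the same number of vertices are similar.*
3. *Similarity preserves membership in $\mathcal G$. It is preserved by gluings with at most $n$ vertices, and by passing from the boundary graph of a child to that of its parent.*

*Proof.* Equivalent graphs have the same type, which gives the first claim.

For the second, let $F$ be an extension. If $F\notin\mathcal G$, neither gluing is in $\mathcal G$. Otherwise $F$ is equivalent to some $J\in\mathcal T$, and the common type decides both gluings.

For the third, taking $F=\Gamma$ gives membership. In $F\oplus G_1\oplus G_2$ we may replace $G_1$ and then $G_2$ by similar graphs, since the other two graphs together form an extension. Finally, if $\Gamma'$ is the boundary graph of a child, then $F\oplus_\Gamma G=(F\oplus_\Gamma\Gamma')\oplus_{\Gamma'}G$. ∎

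To *compress* a sum, we group its symbols by tally and type. From each group we keep one symbol, with the total coefficient of the group.

**Algorithm 2.** Count$(\Phi)$.

1. List a test family for the boundary graph of $\Phi$.
2. Call Count$(\Phi')$ for every child $\Phi'$.
3. Combine the results by Lemma 22 and compress.
4. Evaluate the formula of Lemma 21, compressing after every addition and multiplication. Return the result.

*Proof of Theorem 9.* We call Count on the frame of depth $0$ and output the total coefficient of the symbols with $n$ vertices.

*Correctness.* We claim that every stored symbol stands for a group of terms of the exact, uncompressed computation. These terms have its tally, their graphs are similar to its graph, and their coefficients add up to its coefficient. Compression preserves this by Lemma 23(2). Products and the maps $\operatorname{close}$ preserve it by Lemma 23(3), because they discard a term only on the basis of its tally and its membership in $\mathcal G$.

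The fillings of the frame of depth $0$ are the periodic graphs in $\mathcal G$ with at most $n$ vertices, each with a hierarchy of its quotient. By Lemma 11, the hierarchies of each quotient have total weight $1$. So the output is $Z$.

*Running time.* In every frame $m_j\le\theta^{j-1}n$, and hence
$$\sum_j j\sqrt{m_j}=O(\sqrt n).$$
Thus $|B|\le\beta\sqrt n$ for a constant $\beta$. A node of $S_j$ carries only $j$ labels, so a frame contains $O(\sqrt n)$ labels in total. For the same reason a tally has $O(\sqrt n)$ coordinates, each of absolute value $n^{O(1)}$.

There are $\prod_j n^{O(\sqrt{m_j})}=n^{O(\sqrt n)}$ choices for the systems, and $n^{O(\sqrt n)}$ choices for $\Gamma$ by Lemma 11. So there are $n^{O(\sqrt n)}$ frames, and each is visited once. A compressed sum has at most $n^{O(\sqrt n)}\tau$ symbols, and computing a type takes at most $\tau$ membership tests.

The coefficient of an exact term is the reciprocal of a product of $O(n)$ integers from $[n]$, and there are $2^{n^{O(1)}}$ exact terms. So all coefficients have polynomially many bits. The total time is $n^{O(\sqrt n)}\tau^{O(1)}$. ∎

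## 6 Applications for Sampling and Refined Counts

*Proof of Theorem 5.* During the computation, store for each symbol the contributions that were merged into it. Choose a final symbol with $n$ vertices, with probability proportional to its coefficient. Then trace the computation backwards. At each sum or compression choose a contribution in proportion to its coefficient, and at each product continue independently in both factors.

This selects a term of the exact computation in proportion to its weight, and we assemble its graph from the chosen frames. All probabilities are rationals with polynomially many bits, so each choice can be made exactly with fair coins by rejection.

By the calculation in Section 2, the isomorphism class of $J$ appears with probability $1/u_n$ if $\Pi=[n]$. If $\Pi=\{1\}$, it appears with probability proportional to $1/|\mathrm{Aut}(J)|$, and a uniformly random labelling gives a uniform labelled graph. ∎

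*Proof of Theorem 6.* For edges, add to the tally the number of edges with an end outside $\Gamma$.

For degrees, we may assume that the prescribed degrees sum to at most $2\delta n$, since otherwise the count is zero. They then take $O(\sqrt n)$ distinct values. For each value, add to the tally the number of vertices outside $\Gamma$ that have this degree. For each boundary node $v$, also add the number of neighbours of $(v,0)$ outside $\Gamma$.

The new coordinates add up under gluing. When a node leaves the boundary, the final degree of its vertices is determined by the frame and the tally, so $\operatorname{close}$ can update them. Tallies still have $O(\sqrt n)$ coordinates. At the end we keep only the symbols with the prescribed values. ∎

**Remark (On the exponents).** The decomposition costs $n^{O(\sqrt n)}$ in both the labelled and the unlabelled case. The exponent $5/6$ comes only from Theorem 10. Test families that can be listed in time $n^{O(b+1)}$ for boundaries with $b$ orbits would bring Theorem 4 down to $n^{O(\sqrt n)}$. We prove no lower bound, and we do not know whether $\ell_n$ can be computed in polynomial time for every proper minor-closed class.
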